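\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\title{Sharp counting of the leaky modes of graded waveguides and of one-dimensional quantum resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\footnotesize
The leaky modes of a homogeneous slab of width $\ell$, like the resonances of a square well, have interior wave numbers close to the multiples of $\pi/\ell$. We turn this approximate rule into exact inequalities for every bounded index profile (potential) of one sign. Let $\xi_1\leq\xi_2\leq\cdots$ be the absolute real parts of the interior wave numbers of all the modes, however strongly attenuated. Then $\xi_1+\cdots+\xi_J\geq\pi(J-2)^2/(4\ell)$ for $J\geq2$, and $\xi_j\geq\pi\lfloor(j-1)/2\rfloor/(2\ell)$. The first bound is optimal for every even $J$, and the homogeneous slab attains its leading term uniformly in the index contrast. The second is optimal for every $j$, so a graded guide can carry twice the number of modes predicted by the slab rule, but no more. No such bounds exist if the profile changes sign. The proofs rest on a positivity property of the inverse transmission coefficient, which also limits the oscillations of that coefficient.}
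\end{abstract}

\section{Introduction}

A \emph{resonance} is a wave that a scatterer retains for a limited time. It is described by a purely outgoing solution of the wave equation with a complex wave number \cite{Sie39,DZ19}. The real part of this number fixes the oscillation of the emitted wave, and the imaginary part fixes its decay. For the square well the resonances were traced in detail by Nussenzveig \cite{Nus59}, and long-lived ones can be read from the peaks of the transmission coefficient \cite{Fer08}. For a general potential there is no formula, and one must rely on estimates.

The same problem occurs in optics, where the outgoing solutions are the leaky modes of a waveguide \cite{Sny83,Hu09}. Cruz y Cruz and Rosas-Ortiz \cite{CR15} set out the correspondence between the two notions and applied it to a homogeneous slab of width $\ell$. In the approximation of long lifetimes they obtained a quantization rule, which amounts to $q\approx m\pi/\ell$ for the transverse wave number $q$ in the core. They deduced that the slab has a finite, computable number of leaky modes in the propagating range. Their calculation needs a constant index and weak attenuation.

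For general potentials supported in an interval of length $\ell$, the known counting results are of a different kind. If the interval is minimal, the number of poles in the disc $|k|\leq r$ is $2\ell r/\pi+o(r)$ \cite{Zwo87,Fro97,Sim00}, with a remainder that depends on the potential. Hitrik \cite{Hit99} estimated the number of poles in discs and in horizontal strips. Korotyaev \cite{Kor16} proved the explicit bound
\be
\#\{|k_j|\leq r\}\leq\frac{1}{\log2}\left(\frac{4\ell r_1}{\pi}+\log(1+4r_1)+\frac{9Q}{1+4r_1}\right),\qquad r_1=r+\tfrac12,
\label{kor}
\ee
where $Q$ is a weighted $L^1$ norm of the potential. Cuenin \cite{Cue22} extended bounds of this type to higher dimensions. All these results restrict the imaginary part of $k$, and in general they must. A compactly supported potential can have infinitely many poles on the imaginary axis \cite{Zwo87}. On the half-line, Belov and Gubkin \cite{BG26} have shown that any set that satisfies the Blaschke condition and lies in an angle around the negative imaginary axis consists of resonances of some such potential.

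In this work we show that the situation is rigid when the potential has one sign. This is the usual case in optics, where the index of the core is nowhere below that of the cladding. The real parts alone then obey universal inequalities with optimal constants (Theorems~\ref{main} and \ref{sharp}). In particular, for a well of depth at most $W_0$, or for a barrier of any height with $W_0=0$,
\be
\#\{|\Re k_j|\leq r\}\leq2+2\left\lfloor\frac{2\ell}{\pi}\sqrt{r^2+W_0}\right\rfloor .
\label{strip}
\ee
For these potentials, (\ref{strip}) replaces the disc in (\ref{kor}) by the infinite strip that contains it, and it lowers the leading coefficient from $4\ell/(\pi\log2)$ to $4\ell/\pi$. For the strip this coefficient is optimal. An averaged version has exactly the constant of the slab rule, and is an analogue for resonances of the Berezin--Li--Yau inequality for eigenvalues \cite{Ber72,LY83}. To our knowledge, neither kind of bound was previously available for resonances.

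The counting arguments adapt two ideas from the theory of polynomials with nonnegative coefficients. One is Obrechkoff's bound for the number of zeros in a sector \cite{Obr23}. The other is its averaged form, which Eremenko and Fryntov \cite{EF14} derived from the inequality $|P(z)|\leq P(|z|)$. The new steps are a positive representation of the scattering data for wells of any depth, the exact treatment of one term of the wrong sign, and the construction of extremal profiles.

The positive representation is derived in Section~\ref{sec:res}. Section~\ref{sec:modes} gives the optical dictionary and treats the homogeneous slab. The inequalities are proved in Section~\ref{sec:count} and their optimality in Section~\ref{sec:ext}. Section~\ref{sec:T} applies them to the transmission coefficient, and Section~\ref{sec:concl} contains the conclusions.

\section{One-dimensional resonances and the transmission coefficient}
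\label{sec:res}

Consider the equation
\be
-u''-W(x)u=k^2u,\qquad x\in\mathbb R .
\label{schro}
\ee
Throughout, $W$ is real, bounded and measurable, vanishes outside $[0,\ell]$, and is not zero almost everywhere. We fix a constant $W_0\geq0$ with $W\leq W_0$. We say that $W$ has \emph{one sign} if $W\geq0$ (a well) or $W\leq0$ (a barrier). For a barrier one may take $W_0=0$.

Let $u(x,k)$ be the solution that equals $e^{-ikx}$ for $x\leq0$. It is outgoing on the right when the entire function
\be
D(k)=u'(\ell,k)-iku(\ell,k)
\ee
vanishes. We call the zeros $k_j$ of $D$ the \emph{modes}, and always count them with multiplicity. The following facts are standard \cite{DZ19,Sim00}. There are infinitely many modes. Those in the upper half-plane are the bound states and lie on the imaginary axis. A well has at least one, $k=i\kappa$ with $0<\kappa^2<W_0$. Those on the negative imaginary axis are the antibound states. Apart from a possible zero at $k=0$, the others lie in the lower half-plane and form pairs $k,-\overline k$. Each pair is one resonance, and we represent it by the member with $\Re k>0$. For real $k\neq0$ the transmission coefficient is
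\be
T(k)=\frac{4k^2}{D(k)D(-k)}\leq 1 .
\label{T}
\ee

To each mode we attach the interior wave number $q_j$ and the quantity
\be
\xi_j=|\Re q_j|,\qquad q_j^2=k_j^2+W_0 .
\label{xi}
\ee
Since $2(\Re q)^2=|q^2|+\Re q^2$ and $|q^2|\leq|k^2|+W_0$, we have
\be
\xi_j^2\leq(\Re k_j)^2+W_0 .
\label{xik}
\ee
It is convenient to use the variable $\nu=iq$. The product $D(k)D(-k)$ is an entire function of $k^2=-\nu^2-W_0$, so it defines an even entire function
\be
P(\nu)=D(k)D(-k).
\ee
As a function of $k^2$, the product has one zero $k_j^2$ for each mode, multiplicities included. Hence the zeros of $P$ are the pairs $\pm\nu_j=\pm iq_j$, one pair for each mode, where a pair at the origin means a double zero. Note that $\xi_j=|\Im\nu_j|$.

We now compute $P$. Put $v(x)=u(x,-k)$, so that $uv'-u'v=2ik$, and define
\[
\sigma=1-uv,\qquad \Pi=(u'-iku)(v'+ikv)=u'v'+k^2uv+2k^2 .
\]
Then $\sigma(0)=\sigma'(0)=0$, $\Pi(0)=4k^2$ and $\Pi(\ell)=P$. Equation (\ref{schro}) gives $\Pi'=W\sigma'$, and therefore
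\be
\Pi(x)=4k^2+\int_0^xW\sigma'\,dy .
\label{Pi}
\ee
It also gives $(uv)''=2\Pi-4k^2-(4k^2+2W)uv$. Inserting (\ref{Pi}) we find
\[
\sigma''=2W-(4k^2+2W)\sigma-2\int_0^xW\sigma'\,dy .
\]
Write $W=W_0-U$ on $[0,\ell]$, where $U\geq0$. The terms containing $W_0$ combine with $k^2$, and the equation becomes
\be
\sigma''-4\nu^2\sigma=2W(x)+2\int_0^x\bigl[U(x)+U(x')\bigr]\sigma'(x')\,dx' .
\label{sigma}
\ee
The kernel on the right is nonnegative, whatever the depth of the well.

Variation of constants turns (\ref{sigma}) into a Volterra equation for $\sigma'$. Its solution is $\sigma'=\sum_{m\geq0}g_m$, with
\begin{align}
g_0(x)&=2\int_0^x\cosh[2\nu(x-y)]\,W(y)\,dy,\nonumber\\
g_{m+1}(x)&=2\int_0^xdy\int_0^ydx'\,\cosh[2\nu(x-y)]\,\bigl[U(y)+U(x')\bigr]g_m(x').
\label{iter}
\end{align}
To check convergence, let $M=\sup_{[0,\ell]}U$ and
\[
G(x)=2\int_0^xe^{2|\Re\nu|(x-y)}|W(y)|\,dy .
\]
For $x'\leq y\leq x$ we have $e^{2|\Re\nu|(x-y)}G(x')\leq G(x)$. Induction then gives
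\be
|g_m(x)|\leq\frac{(4Mx^2)^m}{(2m)!}\,G(x).
\label{gm}
\ee
Thus, with no assumption on the sign of $W$,
\be
P(\nu)=-4\nu^2-4W_0+\sum_{m\geq0}\int_0^\ell Wg_m\,dx .
\label{series}
\ee

The $m$th term of the series is the integral, over $\ell>x_0>y_0>\cdots>x_m>y_m>0$, of
\[
2^{m+1}W(x_0)W(y_m)\prod_{j=0}^{m-1}\bigl[U(y_j)+U(x_{j+1})\bigr]\prod_{j=0}^{m}\cosh[2\nu(x_j-y_j)] .
\]
The last product is the average of $\cosh\nu t$ over the values $t=2|\sum_j\pm(x_j-y_j)|$, all of which lie in $[0,2\ell]$. If $W$ has one sign, the remaining factor is nonnegative, and it does not depend on $\nu$. Each term is then the integral of $\cosh\nu t$ against a nonnegative measure. The masses of these measures are summable, by (\ref{gm}) at $\nu=0$. We conclude that, for $W$ of one sign,
\be
P(\nu)=-4\nu^2-4W_0+\int_{[0,2\ell]}\cosh(\nu t)\,d\mu(t),\qquad \mu\geq0,
\label{rep}
\ee
with $\mu$ finite. The term $m=0$ shows that $\mu((0,2\ell])>0$. In view of (\ref{T}), this says that $k^2(1/T-1)$ is a positive definite function of the interior wave number $q$.

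\section{Mode fields in graded waveguides}
\label{sec:modes}

Take a planar guide whose index $n(x)$ satisfies $n_c\leq n(x)\leq n_0$ in the core $[0,\ell]$ and equals $n_c$ on both sides of it. Let $k_0$ be the vacuum wave number. A transverse electric (TE) field $u(x)e^{i\beta z}$ obeys (\ref{schro}) exactly, with
\be
W=k_0^2(n^2-n_c^2),\qquad k^2=k_0^2n_c^2-\beta^2,\qquad q^2=k_0^2n_0^2-\beta^2,
\label{dict}
\ee
and $W_0=k_0^2(n_0^2-n_c^2)$. Guided modes are bound states, and leaky modes are resonances.

The paraxial equation of \cite{CR15}, with $n_c=1$ and propagation constant $\varepsilon$, also has the form (\ref{schro}). In that case
\[
W=2k_0^2n_0(n-1),\qquad k^2=2k_0^2n_0(\varepsilon+1),\qquad q^2=2k_0^2n_0(\varepsilon+n_0).
\]
The rule obtained there for a slab of index $n_0$ is $\Re\varepsilon\approx(m\pi/\ell)^2/(2k_0^2n_0)-n_0$, that is, $q\approx m\pi/\ell$. A leaky mode accounts for two zeros of $D$, so in our labelling the rule predicts $\xi_j\approx j\pi/(2\ell)$. Since $W\geq0$ in both descriptions, all that follows applies to both.

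\subsection{The homogeneous slab}

For later comparison we need a rigorous form of the slab rule. The calculation is essentially classical \cite{Nus59}. Let $W=W_0>0$ on $[0,\ell]$, and set
\[
k=i\sqrt{W_0}\cos\theta,\qquad q=\sqrt{W_0}\sin\theta,\qquad 0<\Re\theta<\pi .
\]
In this strip the map $\theta\mapsto k$ is one-to-one and $\Re q>0$. A direct computation gives
\[
qD=-(q^2+k^2)\sin q\ell-2ikq\cos q\ell=W_0\sin(q\ell+2\theta).
\]
Hence every root in the strip of
\be
F_m(\theta):=\ell\sqrt{W_0}\sin\theta+2\theta-m\pi=0
\ee
is a mode, and it has $\xi=(m\pi-2\Re\theta)/\ell<m\pi/\ell$.

For $m=1$ there is a real root in $(0,\pi/2)$. For $m\geq3$, follow the boundary of the rectangle $0\leq\Re\theta\leq\pi$, $|\Im\theta|\leq Y$ counterclockwise, with $Y$ large. On the horizontal sides the sine dominates, and the argument of $F_m$ increases by $\pi+o(1)$ along each. On the vertical sides $\Re F_m<0$, and $F_m$ runs from a large positive imaginary part to a large negative one, which again adds $\pi+o(1)$ each time. So there are two roots for each $m\geq3$.

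It follows that, for $m\geq2$, at least $2m-3$ modes have $\xi<m\pi/\ell$. With the $\xi_j$ in increasing order, this gives for the slab
\be
\xi_j<\frac{\pi(j+4)}{2\ell},\qquad \sum_{j=1}^J\xi_j<\frac{\pi}{4\ell}\,J(J+9),
\label{slab}
\ee
for every value of $W_0$.

\section{Counting leaky modes and resonances}
\label{sec:count}

In the next two subsections $P$ is any function of the form
\be
P(\nu)=c_0+c_1\nu^2+\int_{[0,2\ell]}\cosh(\nu t)\,d\mu(t),
\label{class}
\ee
where $c_0,c_1$ are real and $\mu$ is a finite nonnegative measure with $\mu((0,2\ell])>0$. We denote its pairs of zeros by $\pm\nu_j$, put $\xi_j=|\Im\nu_j|$, and write $\nu=s+iy$.

\subsection{The averaged bound}

The integral in (\ref{class}) has its largest modulus, on each vertical line, at $y=0$. The polynomial part destroys this property. We show that it can be restored at the cost of two quadratic factors.

Write $P(\nu)=p(\zeta)$ with $\zeta=\nu^2$. The Taylor coefficients of $p$ of order two and higher are positive. Hence $p$ is strictly convex on $[0,\infty)$ and tends to $+\infty$. For nodes $\zeta_1,\zeta_2\geq0$, Newton's interpolation formula reads
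\be
P(\nu)=A_0+A_1(\zeta-\zeta_1)+(\zeta-\zeta_1)(\zeta-\zeta_2)R(\nu),
\label{newton}
\ee
where $A_0=p(\zeta_1)$, $A_1=p[\zeta_1,\zeta_2]$ and $R(\nu)=p[\zeta,\zeta_1,\zeta_2]$. The brackets denote divided differences, with the usual meaning when nodes coincide.

The second divided difference annihilates $c_0+c_1\zeta$. On the integral it acts through the identity
\[
\frac{\cosh\nu t-\cosh bt}{\nu^2-b^2}=\int_0^t\cosh(\nu t')\,\frac{\sinh b(t-t')}{b}\,dt',
\]
whose weight is nonnegative for $b\geq0$ (it is $t-t'$ for $b=0$). Apply the identity with $b=\sqrt{\zeta_1}$ and then with $b=\sqrt{\zeta_2}$. We find that $R$ is a nonnegative superposition of functions $\cosh\nu t$, and so
\be
|R(s+iy)|\leq R(s).
\label{ridge}
\ee

We choose the nodes so that, for real $\nu$, no two terms of (\ref{newton}) have opposite signs. There are two cases.
\begin{enumerate}
\item Suppose $p>0$ on $[0,\infty)$. Let $\zeta_1=\zeta_2$ be the point where $p$ is smallest on this half-line. Then $A_0>0$. Also $A_1=0$ if $\zeta_1>0$, and $A_1\geq0$ if $\zeta_1=0$. All three terms are nonnegative for $\zeta\geq0$.
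\item Otherwise let $\zeta_1$ be the largest zero of $p$ in $[0,\infty)$, so that $A_0=0$. The function $\zeta\mapsto p[\zeta_1,\zeta]$ is positive for $\zeta>\zeta_1$. If it has a zero in $[0,\infty)$, take that zero as $\zeta_2$. Then $A_1=0$ and only one term remains. If it has none, take $\zeta_2=0$. Then $A_1>0$, and both remaining terms have the sign of $\zeta-\zeta_1$.
\end{enumerate}

Fix $\rho>0$. For $l=1,2$ and real $s$ with $s^2\neq\zeta_l$, put
\[
\Theta_l(s)=\frac{|(s+i\rho)^2-\zeta_l|}{|s^2-\zeta_l|}=\prod_{\pm}\left(1+\frac{\rho^2}{(s\pm\sqrt{\zeta_l})^2}\right)^{1/2}\geq1 .
\]
By (\ref{ridge}), passing from $s$ to $s+i\rho$ multiplies the modulus of each term of (\ref{newton}) by at most $\Theta_1\Theta_2$. At $\nu=s$ these moduli add up to $|P(s)|$, by the choice of nodes. Therefore
\be
|P(s+i\rho)|\leq\Theta_1(s)\Theta_2(s)\,|P(s)|,\qquad\int_{\mathbb R}\log(\Theta_1\Theta_2)\,ds=4\pi\rho,
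\label{key}
\ee
where we used $\int_{\mathbb R}\log(1+\rho^2/s^2)\,ds=2\pi\rho$.

To convert (\ref{key}) into a count of zeros, let $a_+=\max(a,0)$ and take the test function
\[
\psi(s+iy)=\chi(s)\,(\rho-|y|)_+,\qquad\chi(s)=(1-|s|/X)_+ .
\]
The Laplacian of $\log|P|$ is $2\pi$ times the counting measure of the zeros. Hence
\[
2\pi\sum_{P(\nu)=0}\psi(\nu)=\int\log|P|\,d(\Delta\psi).
\]
This formula extends from smooth test functions to our $\psi$ by mollification. Indeed, $\Delta\psi$ is a measure with bounded density on six segments, and the integral of $\log|P|$ against such a measure is continuous under translations. Since $|P|$ is symmetric in both axes, the formula becomes
\begin{align*}
4\pi\sum_j\chi(\Re\nu_j)(\rho-\xi_j)_+={}&2\int_{\mathbb R}\chi(s)\log\frac{|P(s+i\rho)|}{|P(s)|}\,ds\\
&+\frac2X\int_{-\rho}^{\rho}(\rho-|y|)\log\frac{|P(X+iy)|}{|P(iy)|}\,dy .
\end{align*}
The first term on the right is at most $8\pi\rho$, by (\ref{key}). In the second, $\log|P(X+iy)|\leq2\ell X+O(\log X)$, while $\log|P(iy)|$ is integrable and independent of $X$. This term is thus at most $4\ell\rho^2+o(1)$ as $X\to\infty$. Monotone convergence now yields
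\be
\sum_j(\rho-\xi_j)_+\leq\frac{\ell}{\pi}\rho^2+2\rho,\qquad\rho>0 .
\label{riesz}
\ee
In particular, only finitely many $\xi_j$ lie below any given value, so they can be arranged in increasing order.

\subsection{The bound on individual modes}

We next show that, for every integer $m\geq1$,
\be
\#\left\{j:\ \xi_j<\frac{m\pi}{2\ell}\right\}\leq2m .
\label{count}
\ee
Suppose this fails. Then $P$ has at least $4m+2$ zeros in the open strip $|y|<m\pi/(2\ell)$.

Let $\eta=2\ell/K$, with $K$ a large integer. Move the mass that $\mu$ gives to each interval $((l-1)\eta,l\eta]$ to its right endpoint, and replace $\nu^2$ by $2(\cosh\eta\nu-1)/\eta^2$. This produces
\[
\widetilde P(\nu)=\sum_{l=0}^Ka_l\cosh(l\eta\nu),\qquad a_0,a_1\in\mathbb R,\qquad a_l\geq0\ \ \mbox{for }l\geq2,
\]
which tends to $P$ locally uniformly as $K\to\infty$. For large $K$ some $a_l$ with $l\geq2$ is positive, and by Hurwitz's theorem $\widetilde P$ has at least $4m+2$ zeros in the same strip. Fix such a $K$. Let $t_*\leq2\ell$ be the largest frequency $l\eta$ that occurs. As $s\to+\infty$, $\widetilde P$ is asymptotic to a positive multiple of $e^{t_*\nu}$, uniformly in $y$. So it has finitely many zeros in the strip, and we may choose $0<r<m\pi/(2\ell)$ such that all of them satisfy $|y|<r$.

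Let $\alpha(s)$ be the continuous argument of $\widetilde P(s+ir)$, normalized by $\alpha(+\infty)=rt_*$. Apply the argument principle to the rectangle $|s|\leq X$, $|y|\leq r$, with $X$ large. By symmetry, each quarter of its boundary contributes as much as the path $X\to X+ir\to ir$, namely $\alpha(0)$. The number of zeros is therefore $2\alpha(0)/\pi$, and
\[
\alpha(0)\geq(2m+1)\pi,\qquad\alpha(+\infty)<m\pi .
\]
Thus $\alpha$ takes each of the $m+1$ values $m\pi,\dots,2m\pi$ at some $s>0$. The odd function
\[
h(s)=\Im\widetilde P(s+ir)=\sum_{l=1}^Ka_l\sin(l\eta r)\sinh(l\eta s)
\]
consequently has at least $2m+3$ real zeros. It is not identically zero, because $\alpha$ is not constant.

On the other hand, $0<l\eta r<m\pi$ for $1\leq l\leq K$. The numbers $a_l\sin(l\eta r)$ with $l\geq2$ therefore change sign at most $m-1$ times, and the term $l=1$ adds at most one change. Written in powers of $e^{\eta s}$, the function $h$ has at most $2m+1$ sign changes in its coefficients. By Descartes' rule it has at most $2m+1$ real zeros. This contradiction proves (\ref{count}).

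\subsection{Bounds for wells, barriers and waveguides}

By (\ref{rep}), both (\ref{riesz}) and (\ref{count}) apply to the modes of any $W$ of one sign. For $J\geq3$, (\ref{riesz}) gives
\[
\sum_{j=1}^J\xi_j\geq J\rho-\sum_j(\rho-\xi_j)_+\geq(J-2)\rho-\frac\ell\pi\rho^2,
\]
and the best choice is $\rho=\pi(J-2)/(2\ell)$. Inequality (\ref{count}) says that $\xi_{2m+1}\geq m\pi/(2\ell)$. We have proved our main result.

\begin{theorem}\label{main}
Let $W$ be bounded, nonzero and of one sign, with support in $[0,\ell]$, and let $W\leq W_0$ with $W_0\geq0$. Arrange the numbers $\xi_j=|\Re\sqrt{k_j^2+W_0}|$ of all its modes in increasing order. Then
\begin{align}
\sum_{j=1}^J\xi_j&\geq\frac{\pi}{4\ell}(J-2)^2,&&J\geq2,\label{sum}\\
\xi_j&\geq\frac{\pi}{2\ell}\left\lfloor\frac{j-1}{2}\right\rfloor,&&j\geq1.\label{each}
\end{align}
\end{theorem}

Compare (\ref{sum}) with (\ref{slab}). Among all guides of given width and maximal index, the homogeneous slab minimizes $\xi_1+\cdots+\xi_J$ up to an error of at most $13\pi J/(4\ell)$. This error does not depend on the index contrast.

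Combining (\ref{xik}) with (\ref{count}), for $m=1+\lfloor2\ell\sqrt{r^2+W_0}/\pi\rfloor$, we obtain the strip bound (\ref{strip}). In a well, at least one of the modes counted there is a bound state, and each resonance is counted twice. The number $L(r)$ of resonances with $0<\Re k\leq r$ therefore satisfies
\be
L(r)\leq\left\lfloor\frac{2\ell}{\pi}\sqrt{r^2+W_0}\right\rfloor .
\label{leaky}
\ee
For a waveguide take $r=k_0n_c$, the largest transverse wave number of a wave that propagates in the cladding. By (\ref{dict}), a guide with vacuum wavelength $\lambda_0=2\pi/k_0$ has at most $4n_0\ell/\lambda_0$ TE leaky modes in this range. The bound holds for every profile and includes modes of arbitrarily large attenuation.

The slab rule also holds asymptotically for each fixed $W$ of one sign. Suppose that $[0,\ell]$ is the convex hull of the support, and let $N(\rho)=\#\{\xi_j\leq\rho\}$. Zworski's theorem \cite{Zwo87,DZ19} states that $\#\{|k_j|\leq r\}\sim2\ell r/\pi$. With (\ref{xik}) it gives $\liminf N(\rho)/\rho\geq2\ell/\pi$. The left side of (\ref{riesz}) equals $\int_0^\rho N$, so $\int_0^\rho N\sim\ell\rho^2/\pi$. Since $N$ is monotone, $N(\rho)\sim2\ell\rho/\pi$. The number of modes with $|\Re k_j|\leq r$ lies between the count in the disc and $N(\sqrt{r^2+W_0})$. Hence
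\be
\xi_j\sim\frac{j\pi}{2\ell}\quad(j\to\infty),\qquad\#\{|\Re k_j|\leq r\}\sim\frac{2\ell r}{\pi}\quad(r\to\infty).
\label{weyl}
\ee

\section{Extremal profiles}
\label{sec:ext}

The bound (\ref{each}) is half of the asymptotic value (\ref{weyl}). We now show that this factor is unavoidable, and that the constant $2$ in (\ref{sum}) is also exact.

Fix $0<d<\ell$ and a real, measurable, nonzero function $w$ on $[d,\ell]$ with $|w|\leq1$. For large $\Lambda$ define
\be
W(x)=\begin{cases}\Lambda^{-1},&0\leq x<d,\\ \Lambda^{-1}e^{-2\Lambda(x-d)}w(x),&d\leq x\leq\ell,\end{cases}
\label{prof}
\ee
and take $W_0=\Lambda^{-1}$. Put $\widehat w(z)=\int_d^\ell w(x)e^{2zx}\,dx$. We evaluate (\ref{series}) at $\nu=\Lambda+z$, with $z$ in a compact set. The first term of the series is
\[
\int_0^\ell Wg_0\,dx=\iint_{y<x}W(x)W(y)\,e^{2\nu(x-y)}\,dx\,dy+O(1).
\]
The region $y<d<x$ contributes
\[
\Lambda^{-2}e^{2\Lambda d}\,\frac{1-e^{-2\nu d}}{2\nu}\,\widehat w(z).
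\]
The region $y<x<d$ contributes $O(\Lambda^{-4}e^{2\Lambda d})$, and the region $d<y<x$ contributes $O(1)$.

The same estimates with absolute values give $\int|W|G=O(\Lambda^{-3}e^{2\Lambda d})$. Since $M\leq2/\Lambda$, inequality (\ref{gm}) shows that the terms with $m\geq1$ add up to $O(\Lambda^{-4}e^{2\Lambda d})$. The polynomial part of $P$ is $O(\Lambda^2)$. Therefore
\be
2\Lambda^3e^{-2\Lambda d}\,P(\Lambda+z)\longrightarrow\widehat w(z)\qquad(\Lambda\to\infty),
\label{limit}
\ee
locally uniformly. By Hurwitz's theorem, each zero $z_*$ of $\widehat w$ gives as many modes as its multiplicity, with $\nu=\Lambda+z_*+o(1)$. For these modes both $\xi$ and $|\Re k|$ tend to $|\Im z_*|$.

Now let $w$ be smooth and strictly positive. For large $\Lambda$ the profile (\ref{prof}) is then a well that is nonincreasing on $[0,\ell]$. It has two further modes, both with imaginary $k$. One is a bound state, for which $\nu^2<0$ and $\xi\leq\sqrt{W_0}\to0$. For the other, (\ref{gm}) and (\ref{series}) give $P(0)=-4\Lambda^{-1}+O(\Lambda^{-2})<0$. Hence $P$ has a positive real zero, for which $\xi=0$. These two modes differ from the previous ones, because $\widehat w$ has no real zeros.

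Suitable multiples of such functions $w$ approximate weakly any finite positive measure $\gamma$ on $[d,\ell]$. By Hurwitz's theorem again, $\widehat w$ can be given zeros arbitrarily close to any finite set of zeros of $\widehat\gamma(z)=\int e^{2zx}\,d\gamma(x)$, with multiplicities. We use two measures. In each case we first take $d$ small, then choose $w$, and finally take $\Lambda$ large.

First let $\gamma=\delta_d+\delta_\ell$. The zeros of $\widehat\gamma$ are $\pm i(2l-1)\pi/[2(\ell-d)]$, with $l\geq1$. Take the first $m$ conjugate pairs and the two further modes. The sum of their $J=2m+2$ values of $\xi$ comes arbitrarily close to
\[
2\sum_{l=1}^m\frac{(2l-1)\pi}{2\ell}=\frac{\pi m^2}{\ell}=\frac{\pi}{4\ell}(J-2)^2 .
\]

Next let $m\geq1$, $b=(\ell-d)/m$ and $\gamma=\sum_{l=0}^m\binom ml\delta_{d+lb}$. Then $\widehat\gamma=e^{2zd}(1+e^{2zb})^m$ has zeros of multiplicity $m$ at $\pm im\pi/[2(\ell-d)]$. We obtain $m$ resonances, that is $2m$ modes, with $\xi$ and $|\Re k|$ arbitrarily close to $m\pi/(2\ell)$. With the two further modes, and in view of (\ref{each}), both $\xi_{2m+1}$ and $\xi_{2m+2}$ approach this value. If $2\ell r/\pi$ is not an integer, the choice $m=\lfloor2\ell r/\pi\rfloor$ gives equality in (\ref{strip}) and (\ref{leaky}). The case $m=0$ needs only the two further modes.

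Finally, (\ref{limit}) did not use the sign of $w$. Let $w$ be the Legendre polynomial of degree $K$ on $[d,\ell]$. Its first $K$ moments vanish, so $\widehat w$ has a zero of order $K$ at the origin, and $K$ modes have $\xi\to0$. We collect these conclusions.

\begin{theorem}\label{sharp}
Fix $\ell$, and consider the wells that are nonincreasing on $[0,\ell]$, with $W_0=\max W$. Over this class the right side of (\ref{sum}) is the infimum of the left side for every even $J$. The same is true of (\ref{each}) for every $j$. Equality is attained in (\ref{strip}) and (\ref{leaky}) for every $r>0$ such that $2\ell r/\pi$ is not an integer.

If $W$ may change sign, then for every $K$ both $\xi_K$ and $\sup|W|$ can be made arbitrarily small at the same time.
\end{theorem}

The extremal profiles have small contrast, and their resonances are strongly attenuated, since $\Im k\approx-\Lambda$. An approximation based on long lifetimes would not detect them.

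\section{Transmission peaks}
\label{sec:T}

The constants $c_0,c_1$ in (\ref{class}) were arbitrary, and this gives information on real wave numbers too. Let $W$ have one sign and let $0<T_*\leq1$. By (\ref{T}), the equation $T(k)=T_*$ is equivalent, for real $k\neq0$, to
\[
P(\nu)+\frac{4}{T_*}(\nu^2+W_0)=0 .
\]
The left side is again of the form (\ref{class}). Distinct solutions $k\in(0,r]$ give distinct pairs of zeros, with $|\Im\nu|\leq\sqrt{r^2+W_0}$. From (\ref{count}) we obtain
\be
\#\{k\in(0,r]:\ T(k)=T_*\}\leq2+2\left\lfloor\frac{2\ell}{\pi}\sqrt{r^2+W_0}\right\rfloor .
\label{level}
\ee
For $T_*=1$ every solution is at least double, because $T\leq1$. The number of wave numbers of perfect transmission in $(0,r]$ is therefore at most half of the right side.

The total variation of a continuous function is the integral, over all levels, of the number of times each level is attained \cite{Ban25}. Integrating (\ref{level}) over $T_*\in(0,1)$ gives
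\be
\int_0^r|T'(k)|\,dk\leq2+\frac{4\ell}{\pi}\sqrt{r^2+W_0}.
\ee
A peak that rises and falls by $H$ contributes $2H$ to this integral. So the width and depth of the well alone bound the total height of the peaks that a Fock--Breit--Wigner fit \cite{Fer08,CR15} has to reproduce. For a barrier the bound does not depend on its height.

\section{Conclusions}
\label{sec:concl}

The quantization rule of the homogeneous slab has an exact counterpart for every bounded profile of one sign. On average the real parts of the interior wave numbers cannot fall below those of the slab, apart from a lower-order term. Individually they can fall to one half of the slab values, and no further. The constants are optimal, and the sign condition cannot be removed. All of this follows from the positive definiteness of $k^2(1/T-1)$ in the interior wave number.

Our inequalities concern real parts only and do not estimate attenuations or longitudinal shifts. We have also not treated transverse magnetic modes or guides with two different claddings.

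\begin{thebibliography}{99}
\footnotesize

\bibitem{Sie39} A.J.F. Siegert, On the derivation of the dispersion formula for nuclear reactions, Phys. Rev. 56 (1939) 750.

\bibitem{DZ19} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Graduate Studies in Mathematics 200, AMS, 2019, Chapter 2.

\bibitem{Nus59} H.M. Nussenzveig, The poles of the $S$-matrix of a rectangular potential well or barrier, Nucl. Phys. 11 (1959) 499.

\bibitem{Fer08} N. Fern\'andez-Garc\'{\i}a and O. Rosas-Ortiz, Gamow--Siegert functions and Darboux-deformed short range potentials, Ann. Phys. 323 (2008) 1397.

\bibitem{Sny83} A.W. Snyder and J.D. Love, \emph{Optical Waveguide Theory}, Chapman and Hall, 1983.

\bibitem{Hu09} J. Hu and C.R. Menyuk, Understanding leaky modes: slab waveguide revisited, Adv. Opt. Photon. 1 (2009) 58.

\bibitem{CR15} S. Cruz y Cruz and O. Rosas-Ortiz, Leaky modes of waveguides as a classical optics analogy of quantum resonances, arXiv:1504.01008 (2015).

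\bibitem{Zwo87} M. Zworski, Distribution of poles for scattering on the real line, J. Funct. Anal. 73 (1987) 277.

\bibitem{Fro97} R. Froese, Asymptotic distribution of resonances in one dimension, J. Differential Equations 137 (1997) 251.

\bibitem{Sim00} B. Simon, Resonances in one dimension and Fredholm determinants, J. Funct. Anal. 178 (2000) 396.

\bibitem{Hit99} M. Hitrik, Bounds on scattering poles in one dimension, Commun. Math. Phys. 208 (1999) 381.

\bibitem{Kor16} E. Korotyaev, Estimates of 1D resonances in terms of potentials, J. Anal. Math. 130 (2016) 151; arXiv:1209.2109, Theorem 1.1.

\bibitem{Cue22} J.-C. Cuenin, Effective upper bounds on the number of resonances in potential scattering, arXiv:2209.06079 (2022).

\bibitem{BG26} Yu. Belov and P. Gubkin, Resonances sets of Schr\"odinger operators, arXiv:2602.04828 (2026).

\bibitem{Ber72} F.A. Berezin, Covariant and contravariant symbols of operators, Math. USSR Izv. 6 (1972) 1117.

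\bibitem{LY83} P. Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, Commun. Math. Phys. 88 (1983) 309.

\bibitem{Obr23} N. Obrechkoff, Sur un probl\`eme de Laguerre, C. R. Acad. Sci. Paris 177 (1923) 102.

\bibitem{EF14} A. Eremenko and A. Fryntov, Remarks on the Obrechkoff inequality, arXiv:1409.4849 (2014).

\bibitem{Ban25} S. Banach, Sur les lignes rectifiables et les surfaces dont l'aire est finie, Fund. Math. 7 (1925) 225.

\end{thebibliography}
\end{document}
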